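\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ix}{\operatorname{Index}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Double points and the diagonal]{Double Points of Exact Lagrangian Immersions and a Decomposition of the Diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

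\begin{abstract}
We give a short proof of the double point estimate of Ekholm, Etnyre, and Sullivan. It states that if the DGA of an exact Lagrangian immersion of a closed manifold $L$ into $\C^n$ has an augmentation, then the immersion has at least $\frac12\dim H_\ast(L)$ double points. The coefficients lie in any field when $L$ is spin, and in a field of characteristic two in general. We use Gromov's inhomogeneous Cauchy--Riemann equation to write the intersection form of $L$ as a sum of forms of rank at most one, two for each double point. The proof needs no second copy of $L$, no Floer or Morse complex, and no invariance theorem.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An exact Lagrangian immersion $f\colon L\to\C^n$ of a closed manifold is never an embedding \cite{Gr}. Generically its double points are transverse and are the Reeb chords of a Legendrian embedding of $L$ into $\C^n\times\R$. They generate a differential graded algebra (DGA) whose differential counts holomorphic disks \cite{Ch,EES1}. The DGA is called \emph{good} if it has an augmentation. Ekholm, Etnyre, and Sullivan \cite[Theorem 6.1]{EES2} proved that in this case the number $R(f)$ of double points satisfies
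\begin{equation}\label{eq:main}
R(f)\ge\frac12\dim H_\ast(L;\Lambda).
\end{equation}
Here $\Lambda$ may be $\Q$ or any $\Z_p$ when $L$ is spin, and is $\Z_2$ otherwise. The purpose of this paper is to give a simpler proof of \eqref{eq:main} in this generality, see Theorem~\ref{thm:main}.

The proof in \cite{EES2} linearizes the DGA of a link made of two copies of $L$. It finds the Morse complex of $L$ inside the resulting complex by comparing holomorphic strips with gradient lines. It then separates the two copies and appeals to the invariance of contact homology, with signs, under handle slides and self tangencies. The duality sequence of Ekholm, Etnyre, and Sabloff \cite{EESa} refines \eqref{eq:main} degree by degree, and Dimitroglou Rizell and Golovko \cite{DG} replace augmentations by matrix representations. Both also work with two copies. Under different hypotheses, Alston and Bao \cite{AB} obtain the bound over $\Z_2$ by comparing pearly and Hamiltonian Floer cohomology, and Li \cite{Li} obtains it from microlocal sheaves. Each of these arguments sets up a homology group and computes it in two ways.

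Our argument returns to Gromov's. Consider disks with boundary on $f(L)$ that solve $\bar\pa u=\lambda g$, where $g$ is fixed and $\lambda\ge0$, and allow them negative punctures. Evaluate them at the boundary points $1$ and $-1$. For $\lambda=0$ the solutions are constant and sweep out the diagonal of $L\times L$. For large $\lambda$ there are none. In between, holomorphic disks split off at the double points. Those that carry neither of the points $\pm1$ cancel when they are weighted by the augmentation. Those that split off at a given double point and carry a given one of $\pm1$ contribute a \emph{product} chain in $L\times L$. So the intersection form of $L$ has rank at most $2R(f)$, which is \eqref{eq:main}.

The closest earlier work is that of Ekholm and Smith \cite{ES}. Following Gromov and Oh \cite{Oh}, they use perturbed disks with negative punctures to fill an immersed homotopy sphere with one double point, and they observe that the boundary of the moduli space is a product. For them \eqref{eq:main} is an input. Disks with a constrained boundary point also underlie the map from linearized contact homology to $H_\ast(L)$ in \cite{EESa}, and weighting punctures by an augmentation goes back to \cite{Ch}. What we add is the evaluation at two points and the rank argument. For signs we use the capping method of \cite{FH,FOOO,EES2}, written with graded lines as in \cite{Se}.

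Section~\ref{sec:basic} fixes notation and lists the general facts about holomorphic disks that we quote. Section~\ref{sec:ori} orients the moduli spaces and proves the gluing rule for signs. Section~\ref{sec:dga} defines the DGA over $\Z$ and checks that our hypothesis agrees with that of \cite{EES2}. This comparison of definitions is the only use we make of that paper. In particular, its invariance theorem is neither needed nor reproved. Section~\ref{sec:dbpt} proves the estimate. In characteristic two, everything about signs can be skipped.

\section{Basic notions}\label{sec:basic}

\subsection{Chords and punctured disks}
Let $L$ be a closed $n$-manifold, not necessarily connected. Let $f\colon L\to\C^n$ be an immersion with $f^\ast(\sum y_j\,dx_j)=dh$, whose only multiple points are transverse double points, and such that $(f,h)$ is an embedding. Each double point, or \emph{chord}, $c$ has preimages $c^\pm$ with
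$$
\ell(c)=h(c^+)-h(c^-)>0 .
$$
We make the standing assumptions under which the DGA is defined \cite{EES1}. Namely, the two sheets at each double point are real analytic, and for the standard complex structure $J_0$ the moduli spaces of disks with one positive puncture and formal dimension at most $1$ are transversely cut out.

Let $D$ be the closed unit disk with coordinate $\zeta=s+it$. A \emph{punctured disk} is a continuous map $u\colon D\to\C^n$ of finite energy, smooth off a finite set of boundary punctures, together with a continuous lift $\tilde u$ to $L$ of its boundary values off the punctures. Going counterclockwise, $\tilde u$ jumps from $c^-$ to $c^+$ at a \emph{positive} puncture, and from $c^+$ to $c^-$ at a \emph{negative} one. With $\omega=\sum dx_j\wedge dy_j$, Stokes' theorem gives
\begin{equation}\label{eq:area}
\int_D u^\ast\omega=\sum_{\text{positive}}\ell(c)-\sum_{\text{negative}}\ell(c).
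\end{equation}
If $L$ is connected, put $H=H_1(L;\Z)$ and fix a path from $c^+$ to $c^-$ for each $c$. These paths close $\tilde u$ up to a class $A(u)\in H$, which is additive when disks are glued at punctures. If $L$ is disconnected, let $H$ be the trivial group.

\subsection{Holomorphic disks and Gromov disks}
Let $J$ be an almost complex structure compatible with $\omega$, and let $g\colon D\to\C^n$ be smooth with support in $\{|\zeta|\le\frac12\}$. We consider two kinds of punctured disks that solve
\begin{equation}\label{eq:CR}
u_s+J(u)u_t=\lambda g .
\end{equation}
A \emph{holomorphic disk at $a$} is a solution with $\lambda=0$ and exactly one positive puncture, which maps to the chord $a$. It is taken up to reparametrization. A \emph{Gromov disk} is a solution $(\lambda,u)$ with $\lambda\ge0$ and no positive puncture. It is not taken up to reparametrization. Both kinds may have any number of negative punctures.

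A holomorphic disk may also carry one boundary marked point, distinct from the punctures. It must be stable: if constant, it has at least three special points. On a Gromov disk, each of $1$ and $-1$ is a marked point unless it is a puncture. Punctures at $\pm1$ are held fixed, and all other negative punctures are called \emph{free}.

Let $D_u$ be the linearization of \eqref{eq:CR} with $\lambda$ and the punctures fixed. A holomorphic disk with $k$ special points besides its positive puncture has formal dimension $\ix D_u+k-2$. It is \emph{rigid} if it is unmarked and this number is zero. A Gromov disk with $k$ free punctures has formal dimension $\ix D_u+k+1$.

\subsection{Analytic background}
We quote four standard facts.
\begin{itemize}
\item[(A1)] \emph{Index.} The operator $D_u$ is Fredholm, and its index is additive under gluing at punctures.
\item[(A2)] \emph{Compactness.} A sequence of disks of either kind with bounded $\lambda$, energy, image, and number of punctures has a subsequence that converges to a tree of disks joined at boundary nodes. Here $J$ may vary in a convergent sequence. For Gromov disks one component solves \eqref{eq:CR} in the original parametrization. All other components are stable and $J$-holomorphic. At a node, either both boundary lifts are continuous, or the two sides have punctures of opposite signs at one chord.
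\item[(A3)] \emph{Gluing.} Near a pair of transversely cut out disks joined at a puncture, the unbroken solutions are parametrized by the nearby broken pairs and a large neck length. As the neck grows, the derivative of the gluing map approaches linear gluing. The same holds with transverse constraints at marked points.
\item[(A4)] \emph{Transversality.} There are $J$ arbitrarily close to $J_0$, integrable near the double points and with real analytic sheets there, for which holomorphic disks of all dimensions are transversely cut out.
\end{itemize}
For (A1)--(A3) see \cite[Sections 6, 8, 9]{EES1} and \cite{IS}. The term $\lambda g$ does not affect the proofs. It is independent of $u$, it vanishes near the boundary, where all nodes form, and in the interior it is removed by passing to the graph of $u$ \cite{Gr}. Gluing at a double point in the presence of an inhomogeneous term is written out in \cite[Appendix A]{ES}. Fact (A4) is \cite[Proposition 2.3(1) and Lemma 4.5]{EES3}.

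The \emph{root} of a limit tree is its Gromov component, or, for a sequence of holomorphic disks, the component with the original positive puncture.

\begin{lma}\label{lma:tree}
Each node of a limit tree is a positive puncture of the component farther from the root. A constant component, other than a Gromov root, is a strip with one positive puncture, one negative puncture, and a marked point. If there are $N$ nodes and the components have formal dimensions $d_j$, then the disks of the sequence eventually have formal dimension $\sum d_j+N$.
\end{lma}

\begin{proof}
Suppose a node is not such a positive puncture, and apply \eqref{eq:area} to the subtree beyond it. Its area is nonnegative and it has no positive end. So it has no negative end either, and all its components are constant. It contains at most one marked point, so its outermost components are unstable. This is a contradiction.

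Thus every holomorphic component has exactly one positive puncture. If it is constant, then \eqref{eq:area} forces exactly one negative puncture, and stability forces a marked point.

Finally, glue the nodes one at a time, from the leaves inwards. The indices add. Each step removes one term $-2$ and one parameter. This parameter is the position of the node if the node is free, and otherwise the position of the special point that becomes $\pm1$.
\end{proof}

The operator of a constant strip at a transverse double point is invertible, so these strips are transversely cut out as well.

\begin{lma}\label{lma:J}
There is a $J$ as in {\rm(A4)}, with $\|J-J_0\|\le\frac1{10}$ and $J=J_0$ outside a ball, whose rigid disks correspond bijectively, by small deformation, to those of $J_0$.
\end{lma}

\begin{proof}
By \eqref{eq:area}, holomorphic disks have bounded area and a bounded number of punctures. By monotonicity they lie in one ball for all $J$ near $J_0$, so we may reset $J=J_0$ outside a larger ball. As $J\to J_0$, rigid disks subconverge to trees of $J_0$-disks, each of formal dimension at least $0$. By Lemma~\ref{lma:tree} such a tree is a single rigid disk. The implicit function theorem now gives the bijection.
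\end{proof}

We fix this $J$. The bijection preserves punctures, homology classes, and the signs defined below, so $J$ and $J_0$ give the same DGA.

\section{Orientations of the moduli spaces}\label{sec:ori}

In this section $L$ is oriented and has a spin structure.

\subsection{Determinant lines and caps}
A \emph{problem} is a real Cauchy--Riemann operator on a punctured disk, with an oriented spin Lagrangian boundary condition. At each puncture the boundary data are those of the two sheets of $L$ at some chord. Every $D_u$ is a problem. We use two facts about the determinant lines of problems, see \cite[Section 8.1]{FOOO} and \cite[Section 11]{Se}.
\begin{itemize}
\item[(O1)] Grade determinant lines by the index modulo $2$. Gluing at punctures identifies the line of the glued problem with the tensor product of the lines of the pieces. These identifications are associative and commute according to the Koszul rule.
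\item[(O2)] A problem without punctures has index congruent to $n$ and a canonical orientation $k_\emptyset$, which is continuous in families. It is defined by stably framing the boundary condition and pinching off a sphere. Hence attaching a complex bundle over a sphere at an interior point multiplies $k_\emptyset$ by the complex orientation. Changing the spin structure reverses $k_\emptyset$.
\end{itemize}
We write tensor products of orientations as words, with equality up to positive factors.

A \emph{cap} at $c$ is a problem whose only puncture is a positive one at $c$. Since boundary conditions are oriented, the indices of all caps at $c$ have the same parity, which we call $|c|+1$. Then $|c|\in\Z_2$ is the usual grading modulo $2$.

For each $c$, fix a problem $E_c$ whose only puncture is a negative one at $c$, and an orientation $o_c$ of its line. Give every cap at $c$ the orientation $k_c$ for which $o_ck_c=k_\emptyset$.

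\begin{lma}\label{lma:cap}
Let $E$ be any problem whose only puncture is a negative one at $c$. The orientation $o$ of its line defined by $o\,k_c=k_\emptyset$ does not depend on the cap used.
\end{lma}

\begin{proof}
It is unchanged by homotopies of the cap. Up to homotopy, two caps differ by an even Maslov index and possibly by the spin structure. So one is obtained from the other by attaching a bundle over a sphere and possibly changing the spin structure. By (O2), each operation has the same effect on $k_\emptyset$ whether the cap is glued to $E$ or to $E_c$.
\end{proof}

Capping all negative punctures of a holomorphic disk at $a$ gives a cap at $a$. Capping all punctures of a Gromov disk gives a problem without punctures. In both cases this orients $\det D_u$. The result does not depend on the caps: attach $E_a$ in the first case, and apply Lemma~\ref{lma:cap} to one cap at a time.

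\subsection{Moduli space orientations}
Parametrize holomorphic disks by the upper half plane, with the positive puncture at $\infty$. For a transversely cut out space of parametrized disks of either kind, the top exterior power of the tangent space at $u$ is the product of $\det D_u$ with one odd line for each parameter. These lines are spanned by the positive tangents $\tau_j$ to the boundary at the free punctures $b_1,\dots,b_m$, and by $\pa_\lambda$ for Gromov disks. We list punctures counterclockwise, starting from $\infty$ or from $1$. Put
$$
e_j=\tau_j^{-1}k_{b_j},\qquad\text{where }\tau_j^{-1}\tau_j=1 .
$$
Then $e_j$ has parity $|b_j|$. Define the orientation $o_u$ of the space by
\begin{equation}\label{eq:ori}
o_u\,e_1\cdots e_m=
\begin{cases}
k_a&\text{for a holomorphic disk at $a$,}\\
\pa_\lambda\,k_\emptyset&\text{for a Gromov disk.}
\end{cases}
\end{equation}
If a Gromov disk has a fixed puncture $c$, insert $k_c$ after $o_u$.

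Affine maps $\phi$ of the half plane act on holomorphic disks by $v\mapsto v\circ\phi^{-1}$. Let $T$ and $S$ be the vector fields that generate translation to the right and dilation about $0$. We orient the quotient by writing $TS$ first. In particular a rigid disk has a sign, given by $o_v=\sgn(v)\,TS$. For a marked disk we put the marked point at $0$ and define the orientation $o_v^\bullet$ of the quotient by $o_v=o_v^\bullet S$.

\subsection{The gluing rule}
Let $\nu$ denote the direction of increasing neck length.

\begin{lma}\label{lma:glue}
Let $u$ be a parametrized disk of either kind.
\begin{itemize}
\item[(a)] If $u$ has no fixed puncture and a rigid disk $v$ is glued to its free puncture $b_p$, then
$$
o_{u\#v}=(-1)^{|b_1|+\dots+|b_{p-1}|}\sgn(v)\,o_u\,\nu .
$$
\item[(b)] Suppose $u$ is a Gromov disk with one fixed puncture, and a marked disk $v$ is glued there. If all free punctures of $u$ and $v$ are even, then $o_{u\#v}=-o_u\,o_v^\bullet\,\nu$.
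\end{itemize}
\end{lma}

\begin{proof}
Let $z$ be the position of the puncture in a local half plane coordinate $\xi$. For a small fixed $\rho>0$, the glued disk is close to $u$ away from $z$, and close to $v((\xi-z)/\rho)$ near $z$. Dilating $v$ shortens the neck, so $S$ corresponds to $-\nu$. Let $e'_1,\dots,e'_l$ be the symbols of the negative punctures of $v$.

(a) Gluing identifies pairs $(u,v)$ of parametrized disks locally with pairs $(u\#v,z)$, and it acts on determinants by (O1). Increasing $z$ with the glued disk held fixed translates $v$ to the left at speed $1/\rho$. So, to leading order, $T$ corresponds to a negative multiple of $\tau_p$. Hence $o_v=\sgn(v)\,\tau_p\,\nu$, and \eqref{eq:ori} for $v$ gives
$$
e_p=\tau_p^{-1}k_{b_p}=\tau_p^{-1}o_v\,e'_1\cdots e'_l=\sgn(v)\,\nu\,e'_1\cdots e'_l .
$$
Substitute this in \eqref{eq:ori} for $u$, and move the odd symbol $\nu$ past $e_1\cdots e_{p-1}$. The result is \eqref{eq:ori} for $u\#v$, with the stated orientation.

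(b) Now $z$ is fixed, and gluing identifies pairs $(u,v)$ locally with glued disks. Substitute $k_c=o_v\,e'_1\cdots e'_l$ in \eqref{eq:ori} for $u$. The $e_j$ and $e'_j$ are even and can be reordered freely, so $o_{u\#v}=o_uo_v=o_uo_v^\bullet S$.
\end{proof}

\section{The DGA and its augmentations}\label{sec:dga}

\subsection{The differential}
Let $\A$ be the free unital algebra over $\Z[H]$ generated by the chords. Define
\begin{equation}\label{eq:d}
\pa a=\sum_{v\text{ rigid at }a}\sgn(v)\,A(v)\,b_1\cdots b_m ,
\end{equation}
where $b_1,\dots,b_m$ are the negative punctures of $v$, and extend $\pa$ by the graded Leibniz rule. If $L$ is not spin, use $\Z_2[H]$ and omit all signs.

By Lemma~\ref{lma:tree} and (A3), the sum is finite and the terms of $\pa^2a$ correspond to the ends of the one-dimensional moduli spaces. By Lemma~\ref{lma:glue}(a), each term carries the boundary orientation of its end. Hence $\pa^2=0$.

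\begin{dfn}
An \emph{augmentation} with values in a field $\Lambda$ is a unital ring homomorphism $\epsilon\colon\A\to\Lambda$ with $\epsilon\circ\pa=0$. If $\operatorname{char}\Lambda\ne2$, we also require $\epsilon$ to vanish on odd chords.
\end{dfn}

A DGA that is good in the sense of \cite{EES2}, over $\Z$ or over $\Lambda$, has a graded map of this kind to its coefficient ring. Composing with the map to $\Lambda$ gives an augmentation as above.

\subsection{Other sign conventions}
The signs in \cite{EES2} are made from the same ingredients as ours: caps, the orientation $k_\emptyset$, and orientations of the parameters of the domain. There are two differences.

First, the operators there are stabilized by an invertible summand of rank two, and particular caps are used. By Lemma~\ref{lma:cap} in $\C^{n+2}$, these may be replaced by caps that also split off an invertible summand. So they only determine a choice of the orientations $k_c$, and we make the same choice. (The dependence on caps is also studied by Karlsson \cite{Ka}.)

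Second, tensor factors are ordered and normalized differently. This produces signs that depend only on the dimensions of the factors. For a rigid disk and the caps of \cite{EES2}, these dimensions are determined by $n$ and the parities of the punctures.

Thus $\sgn(v)$ in \eqref{eq:d} is replaced by $\kappa(|b_1|\cdots|b_m|)\sgn(v)$, where $\kappa$ is a sign-valued function, depending only on $n$, of words in the letters $0$ and $1$. Call such a rule \emph{coherent} if it retains the cancellation in $\pa^2=0$. This means that the product of the values of $\kappa$ on the two pieces of a broken disk depends only on the parity word of the glued disk. The conventions of \cite{EES2} are chosen to be coherent, and this is what makes their $\pa$ a differential. We need to know nothing else about them.

\begin{lma}\label{lma:conv}
The existence of an augmentation does not depend on the coherent rule.
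\end{lma}

\begin{proof}
We may assume $\operatorname{char}\Lambda\neq2$, so that only the words $0^m$ matter. The word $0^{m+1}$ arises by inserting $0^m$ for the letter $1$ in $10$, and by inserting $0^{m+1}$ for the only letter of the word $1$. Hence
$$
\kappa(10)\,\kappa(0^m)=\kappa(1)\,\kappa(0^{m+1}).
$$
So $\kappa(0^m)=\kappa(\emptyset)\eta^m$ with $\eta=\kappa(10)\kappa(1)$. Multiplying $\epsilon$ by $\eta$ on every chord turns augmentations for one rule into augmentations for the other.
\end{proof}

\section{The double point estimate}\label{sec:dbpt}

\begin{thm}\label{thm:main}
Let $f\colon L\to\C^n$ be an exact Lagrangian immersion of a closed manifold with an embedded, chord generic Legendrian lift. Let $\Lambda$ be a field, and assume that $L$ is spin or that $\operatorname{char}\Lambda=2$. If the DGA of the lift has an augmentation $\epsilon$ with values in $\Lambda$, then
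$$
R(f)\ge\frac12\dim H_\ast(L;\Lambda).
$$
\end{thm}

The theorem will follow from Proposition~\ref{prop:diag}. We first show that the counts in that proposition are defined.

\subsection{Bounds for Gromov disks}
We take $g$ with
\begin{equation}\label{eq:g}
\Bigl|\int_D g\Bigr|>\tfrac12\|g\|_{L^2}.
\end{equation}
This is an open condition. It holds if $g$ is close in $L^2$ to a nonzero vector times the characteristic function of $\{|\zeta|\le\frac12\}$.

\begin{lma}\label{lma:bounds}
The parameter $\lambda$, the energy, the number of punctures, and the image of a Gromov disk are uniformly bounded. If $\lambda=0$, the disk is constant and has no punctures.
\end{lma}

\begin{proof}
In the metric $\omega(\cdot,J\cdot)$ we have $|u_s+Ju_t|^2=|u_s|^2+|u_t|^2-2\omega(u_s,u_t)$. So \eqref{eq:area} and \eqref{eq:CR} give
\begin{equation}\label{eq:energy}
\int_D\bigl(|u_s|_J^2+|u_t|_J^2\bigr)+2\sum_{\text{punctures}}\ell(c)=\lambda^2\int_D|g|_J^2 .
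\end{equation}
This proves the last statement, and bounds the energy and the number of punctures in terms of $\lambda$.

Let $B$ be a closed ball of radius $r$ about $0$ that contains $f(L)$ and the set where $J\ne J_0$. Integrating \eqref{eq:CR},
$$
\lambda\int_Dg=\int_D(u_s+J_0u_t)+\int_D(J-J_0)u_t .
$$
By Stokes' theorem the first term on the right has norm at most $2\pi r$. By \eqref{eq:energy} and Cauchy--Schwarz, the second has norm at most
$$
\tfrac1{10}\sqrt{\pi}\,\sqrt{11/9}\;\lambda\|g\|_{L^2}\le\tfrac14\lambda\|g\|_{L^2}.
$$
With \eqref{eq:g} this gives $\lambda\|g\|_{L^2}\le8\pi r$.

Finally, fix a smooth $\gamma\colon D\to\C^n$ with $\gamma_s+J_0\gamma_t=g$. The function $u-\lambda\gamma$ is holomorphic on $u^{-1}(\C^n\setminus B)$, so the maximum principle bounds $u$.
\end{proof}

\subsection{Weighted counts}
We use the following spaces, each with the evaluation map $\ev$ given by $\tilde u$ at the marked points.
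\begin{itemize}
\item $\N$ is the space of Gromov disks without fixed punctures. Here $\ev=(\tilde u(1),\tilde u(-1))\in L\times L$.
\item $\N_c^\pm$ is the space of Gromov disks with a puncture $c$ at $\pm1$ and a marked point at $\mp1$.
\item $\M_c^\bullet$ is the space of marked holomorphic disks at $c$. It includes two constant strips, one for each side on which the marked point can lie.
\end{itemize}
The constant strips will record a free puncture running into $\pm1$. A disk in one of these spaces with free punctures $b_1,\dots,b_m$ has the \emph{weight}
$$
w(u)=\epsilon\bigl(A(u)\,b_1\cdots b_m\bigr)\in\Lambda ,
$$
which is locally constant.

By Sard's theorem we can choose smooth triangulations $\K$ and $\K'$ of $L$ whose simplices are transverse to those of the other, and to all the maps $\ev\colon\M_c^\bullet\to L$. We constrain the point $1$ by simplices of $\K$ and the point $-1$ by simplices of $\K'$.

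\begin{lma}\label{lma:trans}
For generic $g$, all spaces of Gromov disks are transversely cut out, with or without these constraints. The boundary of $\N$ is the space $L$ of constant disks. On it $\ev$ is the diagonal map, which is also transverse to the constraints.
\end{lma}

\begin{proof}
Let $\lambda>0$, and restrict $D_u$ to the sections that vanish at the marked points. This operator is Fredholm, and an element of its cokernel solves the adjoint equation in the interior of $D$. If the element also annihilates all variations of $\lambda g$, then it vanishes on $\{|\zeta|<\frac12\}$, and hence everywhere by unique continuation. So the space of solutions with $g$ varying is a manifold on which $\ev$ is a submersion. Now apply the Sard--Smale theorem.

At $\lambda=0$ the solutions are constant by Lemma~\ref{lma:bounds}. Their linearization is the standard $\bar\pa$-operator with a constant boundary condition, which is surjective. The last statement holds because $\K$ and $\K'$ are transverse.
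\end{proof}

Fix such a $g$ satisfying \eqref{eq:g}. Consider a sequence in the $d$-dimensional part of $\ev^{-1}(\sigma)$, where $\sigma$ is an open simplex or, for $\N$, a product of two. By (A2) and Lemma~\ref{lma:bounds} a subsequence converges to a tree with $N$ nodes. Its evaluation lies in an open face of $\sigma$ of some codimension $q\geq0$. Lemma~\ref{lma:tree} gives
\begin{equation}\label{eq:dim}
d=\sum_jd_j+N+q ,
\end{equation}
where $d_j$ is now the dimension of the constrained space that contains the $j$th component. By transversality every $d_j\ge0$.

If $d=0$ then $N=q=0$, so the zero-dimensional part of $\ev^{-1}(\sigma)$ is finite. We orient preimages by writing the coorientation of $\sigma$ first. For each of our spaces $\mathcal Z$, let $\la\mathcal Z,\sigma\ra\in\Lambda$ be the signed sum of the weights of these finitely many disks, and extend linearly to chains.

\subsection{Decomposing the diagonal}
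Let $X\cdot Y$ denote the intersection number of the diagonal with $X\times Y$. In the spin case we orient the diagonal as $\pa\N$.

\begin{prop}\label{prop:diag}
There are signs $\delta_c^\pm$ such that, for all cycles $X$ of $\K$ and $Y$ of $\K'$ with coefficients in $\Lambda$,
\begin{equation}\label{eq:diag}
X\cdot Y=\sum_c\Bigl(\delta_c^+\,\la\M_c^\bullet,X\ra\,\la\N_c^+,Y\ra+\delta_c^-\,\la\N_c^-,X\ra\,\la\M_c^\bullet,Y\ra\Bigr).
\end{equation}
\end{prop}

\begin{proof}
We may assume that $X$ and $Y$ are homogeneous. For simplices $\sigma$ of $X$ and $\sigma'$ of $Y$, consider the one-dimensional part of $\ev^{-1}(\sigma\times\sigma')\subset\N$. By \eqref{eq:dim}, each of its ends has $N+q=1$ and all $d_j=0$. By transversality and (A3), each such configuration is the limit of exactly one end. Adding these limits gives a compact one-manifold, so the signed sum of the weights of its boundary points is zero. Multiply by the coefficients of $\sigma$ and $\sigma'$ and add. There are four kinds of boundary points.

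\smallskip
(1) \emph{Disks with $\lambda=0$.} They are constant and have weight $1$. They contribute $X\cdot Y$.

\smallskip
(2) \emph{A marked point reaches a face.} These points contribute $\pm\la\N,\pa(X\times Y)\ra$, which is zero.

\smallskip
(3) \emph{A disk splits off at a free puncture.} The limit is an isolated constrained $u\in\N$ with a rigid disk $v$ attached at some $b_p$. Fix $u$ and $p$, and sum over $v$. By Lemma~\ref{lma:glue}(a), the sign of the end is $\sgn(v)$ times a sign independent of $v$. Its weight is $w(v)$ times a factor independent of $v$. So the sum is a multiple of
$$
\sum_{v\text{ rigid at }b_p}\sgn(v)\,w(v)=\epsilon(\pa b_p)=0 .
$$

\smallskip
(4) \emph{A disk splits off at $1$ or $-1$.} Suppose the node is at $1$ and maps to the chord $c$. The limit is a pair of isolated disks
$$
v\in\ev^{-1}(\sigma)\subset\M_c^\bullet,\qquad u\in\ev^{-1}(\sigma')\subset\N_c^+ .
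$$
No condition relates $u$ to $v$, and the end has weight $w(u)w(v)$.

If $\operatorname{char}\Lambda\ne2$, this weight vanishes unless all free punctures are even. In that case Lemma~\ref{lma:glue}(b) shows that $\N_c^+\times\M_c^\bullet$ has minus the product orientation as a boundary of $\N$. Also, \eqref{eq:ori} shows that the two factors have dimensions congruent to $n+|c|$ and $|c|$ modulo $2$. The intersection sign of a product differs from the product of the intersection signs by a sign that depends only on these parities and on $n$.

Hence these ends contribute $\la\M_c^\bullet,X\ra\la\N_c^+,Y\ra$ times a sign that depends only on $c$. Call it $-\delta_c^+$. In the same way, nodes at $-1$ contribute $-\delta_c^-\la\N_c^-,X\ra\la\M_c^\bullet,Y\ra$.

\smallskip
The four contributions add up to zero, which is \eqref{eq:diag}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
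Choose cycles $X_1,\dots,X_b$ of $\K$ and $Y_1,\dots,Y_b$ of $\K'$ that represent bases of $H_\ast(L;\Lambda)$. By Poincar\'e duality the matrix $(X_j\cdot Y_k)$ has rank $b$. By \eqref{eq:diag} it is a sum of $2R(f)$ matrices of rank at most one. Hence $b\le2R(f)$.
\end{proof}

\begin{rmk}
The graded estimate of \cite[Theorem 1.2]{EESa} in $\C^n$ also follows from \eqref{eq:diag}. Suppose that $L$ is connected with zero Maslov class, so that $|c|\in\Z$, and that $\epsilon$ is supported in degree $0$. Then the components of $\M_c^\bullet$ of nonzero weight have dimension $|c|$. Let $X$ and $Y$ have dimensions $k$ and $n-k$. The first term of \eqref{eq:diag} vanishes unless $|c|=n-k$, and the second vanishes unless $|c|=k$. Therefore
$$
\dim H_k(L;\Lambda)\le\#\{c:|c|=k\}+\#\{c:|c|=n-k\}.
$$
\end{rmk}

\end{document}
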